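\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=25pt}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\allowdisplaybreaks

\begin{document}
\title[Endpoint Gagliardo--Nirenberg inequalities]
{Endpoint Gagliardo--Nirenberg inequalities for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
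We characterize the square elliptic systems $A(D)$ of even order $k$ for which
$\|D^{k/2}u\|_2^2\lesssim\|u\|_\infty\|A(D)u\|_1$. The inequality holds if and only if
the fundamental solution, applied to any non-zero vector, has a scalar component that is
coercive on non-negative functions. For overdetermined systems the corresponding
condition is sufficient, and it is necessary in dimensions $n\le k+1$.

We also describe all operators satisfying the analogous bound for $D^\ell u$ in
$L^{k/\ell}$ when $k$ is odd or $\ell>k/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A(D)=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$ be a differential operator of order
$k\ge2$ on $\R^n$, whose coefficients are linear maps between finite-dimensional real
Euclidean spaces $V$ and $E$. Fix an integer $1\le\ell<k$, and put $p:=k/\ell$. The
endpoint Gagliardo--Nirenberg inequality \cite{N59} says that
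$$
\int_{\R^n}|D^\ell u|^p\lesssim\|u\|_\infty^{p-1}\int_{\R^n}|D^ku|.
$$
We consider the problem of finding the operators for which
\begin{equation}\label{gn}
\int_{\R^n}|D^\ell u|^p\lesssim\|u\|_\infty^{p-1}\int_{\R^n}|A(D)u|
\qquad\text{for all }u\in C_c^\infty(\R^n;V).
\end{equation}
Such an operator must be \emph{elliptic}: $A(\xi):=\sum_\alpha A_\alpha\xi^\alpha$ is
injective for $\xi\ne0$. By Ornstein's theorem \cite{O62}, however, $\|A(D)u\|_1$
controls $\|D^ku\|_1$ only in trivial cases.

Following the work of Bourgain and Brezis \cite{BB07}, Van Schaftingen \cite{VS13}
proved that an elliptic operator satisfies the Sobolev inequality
$\|D^{k-1}u\|_{n/(n-1)}\lesssim\|A(D)u\|_1$ exactly when it is \emph{cancelling}. This
means that none of the cones
$$
\Sigma_e:=\{0\}\cup\{\xi\in\R^n:e\in A(\xi)V\},\qquad e\in E\setminus\{0\},
$$
is the whole space. A survey of this theory is given in \cite{VS14}.

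The Sobolev inequality does not yield \eqref{gn}, and cancellation turns out to be
neither necessary nor sufficient for it. For example, the Laplacian is not cancelling,
but integration by parts gives $\|\nabla u\|_2^2\le\|u\|_\infty\|\Delta u\|_1$. The
$L^\infty$ norm matters here: the analogous estimate with $u\in L^{n/(n-2)}$ fails,
see \cite{C26}. The same argument gives \eqref{gn} with $\ell=k/2$ for strongly elliptic
systems. To our knowledge, the problem has been open for general elliptic systems, even
for square systems of second order.

To state the answer, we call $b$ a \emph{symbol} if it is real, even, smooth on
$\R^n\setminus\{0\}$ and homogeneous of degree $-k$. For $n>k$, a scalar symbol $b$ is
\emph{strictly copositive} if there is $c>0$ such that
\begin{equation}\label{cop}
\int_{\R^n}b(\xi)|\widehat f(\xi)|^2d\xi\ge c\int_{\R^n}|\xi|^{-k}|\widehat f(\xi)|^2d\xi
\qquad\text{for all }0\le f\in C_c^\infty(\R^n).
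\end{equation}
For $n=k$ these integrals diverge logarithmically, and we require instead that
$\int_{{\mathbb S}^{n-1}}b>0$. Set $A^\dagger:=(A^*A)^{-1}A^*$, and let
$\Pi(\xi):=A(\xi)A^\dagger(\xi)$ be the orthogonal projection onto $A(\xi)V$. Our
condition is as follows.

\smallskip
\begin{enumerate}
\item[(C)] For every $e\in E\setminus\{0\}$ there are $\la\in V$ and $C\ge0$ such that
the symbol
\begin{equation}\label{sym}
\langle\la,A^\dagger(\xi)e\rangle+C|\xi|^{-k}|e-\Pi(\xi)e|^2
\end{equation}
is strictly copositive.
\end{enumerate}
\smallskip

For a square system, that is, when $\dim V=\dim E$, the second term vanishes. If $n>k$
and $K$ is the homogeneous fundamental solution, then (C) asks that for every $e\ne0$
there be $\la$ with
$$
\iint\langle\la,K(x-y)e\rangle f(x)f(y)\,dxdy\ge\iint\frac{f(x)f(y)}{|x-y|^{n-k}}\,dxdy
\qquad\text{for all }f\ge0.
$$
For a $k$-dimensional subspace $W\subset\R^n$, let $a_W(e)$ be the mean of
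$A^\dagger(\xi)e$ over the unit sphere of $W$.

\begin{theorem}\label{even}
Let $A(D)$ be elliptic of even order $k\le n$.
\begin{enumerate}[\rm(a)]
\item Condition {\rm(C)} implies \eqref{gn} for every $\ell\le k/2$.
\item Suppose that $\dim V=\dim E$ or that $n\le k+1$. Then \eqref{gn} holds for
$\ell=k/2$ if and only if {\rm(C)} holds.
\item If $n\le k+1$, then {\rm(C)} is equivalent to
\begin{equation}\label{hull}
0\notin\operatorname{conv}\{a_W(e):W\subset\Sigma_e,\ \dim W=k\}\qquad\text{for all }e\ne0.
\end{equation}
If $n=k$, this condition is necessary for every $\ell\le k/2$.
\end{enumerate}
\end{theorem}

For $n=k$, condition \eqref{hull} says that $a_{\R^n}(e)\ne0$ whenever $\Sigma_e=\R^n$.
The \emph{vanishing} of these vectors is the weak cancellation condition of
Rai\c{t}\u{a} \cite{R19}, which characterizes the bound
$\|u\|_\infty\lesssim\|A(D)u\|_1$.

As an illustration, take the Lam\'e operator $\Delta+\alpha\nabla\operatorname{div}$ with
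$\alpha\ne-1$. Here $A(\xi)^{-1}=|\xi|^{-2}I-\beta|\xi|^{-4}\xi\otimes\xi$, where
$\beta=\alpha/(1+\alpha)$. In the plane $a_{\R^2}(e)=(1-\beta/2)e$, so \eqref{gn} fails
only for $\alpha=-2$. Let $n\ge3$ and $|e|=1$. The symbol
$\langle e,A(\xi)^{-1}e\rangle$ is positive for $\beta<1$, and its inverse Fourier
transform
$$
c_n|x|^{2-n}\big(2-\beta+\beta(n-2)\langle e,x/|x|\rangle^2\big)
$$
is positive for $0\le\beta<2$. On the other hand, $a_W(e)=(1-\beta/2)e$ if $e\in W$,
and $a_W(e)=e$ if $e\perp W$. Hence Proposition \ref{nec} below rules out $\beta\ge2$.
Thus, for $n\ge3$, inequality \eqref{gn} fails precisely when $-2\le\alpha<-1$. In
particular, it holds for $\alpha<-2$, where strong ellipticity is lost.

In the complementary range of parameters only the cones $\Sigma_e$ play a role.

\begin{theorem}\label{odd}
Suppose that $k$ is odd, or $\ell>k/2$, or $n<k$. Then \eqref{gn} holds if and only if
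$A(D)$ is elliptic and no cone $\Sigma_e$ contains a $k$-dimensional subspace.
\end{theorem}

In other words, $A(D)$ must be cancelling on every $k$-dimensional subspace. With planes
in place of $k$-dimensional subspaces, this is the strong cancellation condition of
\cite{GRV21}.

The two theorems solve the problem for all operators of odd order, for all operators
when $\ell>k/2$ or $n\le k$, and for all square systems when $\ell\ge k/2$. The last
case includes all square systems of second order. Two cases are not fully settled, both
with $k$ even: $\ell<k/2$ with $n>k$, and $\ell=k/2$ for overdetermined systems with
$n\ge k+2$. There we have the sufficient condition (C) and the necessary conditions of
Propositions \ref{flat} and \ref{nec}.

We use an idea of Ayoush--Stolyarov--Wojciechowski \cite{ASW21} and Stolyarov \cite{S22}:
the loss of $L^1$ norm under averaging measures how far a vector field is from having
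a constant direction. We pair the oscillation of $u$ with a nonlinear function of
$A(D)u$. This pairing telescopes along the heat flow, and (C) makes it coercive, both up
to that loss. Necessity is proved by adding concentrated periodic perturbations,
similar to the test functions of Cioranescu and Murat \cite{CM82}, which are chosen so
as to keep $u$ bounded.

Section 2 develops the tools, and Section 3 derives the two theorems from them.

\section{Preliminaries}

Throughout, $s:=k/2$, $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$ and $B_r:=B(0,r)$.
By the classical Gagliardo--Nirenberg inequalities \cite{N59},
$$
\int|D^ju|^{k/j}\lesssim\|u\|_\infty^{k/j-k/\ell}\int|D^\ell u|^{k/\ell}\qquad(1\le j<\ell).
$$
Therefore \eqref{gn} for one value of $\ell$ implies it for all smaller values.

\subsection{The heat semigroup}
Let $P_t:=e^{t\Delta}$, with kernel $h_t$, and set
$$
J:=\int_0^1\tau^sh_{2\tau}\frac{d\tau}\tau,\qquad
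w:=\int_1^\infty\tau^{-1/2}h_{2\tau}\frac{d\tau}\tau.
$$
Then $w(x)\simeq(1+|x|)^{-n-1}$, and $J\lesssim w$ outside any neighborhood of the
origin. For $|x|\le1$, the function $J$ is comparable to $|x|^{k-n}$, $\log(2/|x|)$ or
$1$, according as $n>k$, $n=k$ or $n<k$. With the notation
$G[f]:=\iint G(x-y)f(x)f(y)\,dxdy$,
\begin{equation}\label{Jw}
J[f]=\int_0^1\tau^s\|P_\tau f\|_2^2\frac{d\tau}\tau,\qquad w[f]\le2\|P_1f\|_2^2.
\end{equation}

Given $g:\R^n\to E$, we write $g=\rho\om$ with $\rho=|g|$ and $|\om|=1$. Define
\begin{align*}
\cO(g)&:=\iint(J+w)(x-y)|\om(x)-\om(y)|^2\rho(x)\rho(y)\,dxdy,\\
\delta(g)&:=\int_0^\infty\min(\tau^s,\tau^{-1/2})\big(\|g\|_1-\|P_\tau g\|_1\big)\frac{d\tau}\tau.
\end{align*}

\begin{prop}\label{def}
Let $g\in L^1\cap L^\infty(\R^n;E)$.
\begin{enumerate}[\rm(a)]
\item There is $q\ge0$ with $\int q=8\delta(g)$ such that
$\cO(\chi g)\le\|\chi g\|_\infty\int\chi q$ for every bounded $\chi\ge0$.
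\item $\|P_1\rho\|_p^p\le\|P_1g\|_p^p+C\|g\|_\infty^{p-1}\delta(g)$.
\item If a map $\Lambda$ on $E$ is positively $1$-homogeneous and smooth off the origin,
then $\|P_j\Lambda(g)-\Lambda(P_jg)\|_1\lesssim\delta(g)$ for $j=1,\dots,k$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $P_\tau g=|P_\tau g|\om_\tau$ with $|\om_\tau|=1$, and put
$$
q_\tau(x):=\rho(x)\int h_\tau(x-z)|\om(x)-\om_\tau(z)|^2dz.
$$
Expanding the square gives $\int q_\tau=2(\|g\|_1-\|P_\tau g\|_1)$. This is
non-decreasing in $\tau$, so $\int q_j\lesssim\delta(g)$ for $j=1,\dots,k$.

For (a), take $q:=4\int_0^\infty\min(\tau^s,\tau^{-1/2})q_\tau\frac{d\tau}\tau$. The
estimate follows from $h_{2\tau}(x-y)=\int h_\tau(x-z)h_\tau(y-z)dz$ and
$$
|\om(x)-\om(y)|^2\le2|\om(x)-\om_\tau(z)|^2+2|\om(y)-\om_\tau(z)|^2.
$$
For (b), integrate $(P_1\rho)^p-|P_1g|^p\le p\|g\|_\infty^{p-1}(P_1\rho-|P_1g|)$.

For (c), Euler's identity $D\Lambda(\om')\om'=\Lambda(\om')$ and Taylor's formula give
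$|\Lambda(\om)-D\Lambda(\om')\om|\lesssim|\om-\om'|^2$ for all unit vectors $\om,\om'$.
Hence the function
$$
P_j\Lambda(g)(z)-\Lambda(P_jg(z))
=\int h_j(z-x)\rho(x)\big(\Lambda(\om(x))-D\Lambda(\om_j(z))\om(x)\big)dx
$$
has $L^1$ norm at most $C\int q_j$.
\end{proof}

Estimates at unit scale will be averaged over dilations. Set
$$
f^r(x):=r^sf(\sqrt r\,x),\qquad d\gamma(r):=r^{n/2-s}\frac{dr}r,\qquad
\cE_p(f):=\int_0^\infty t^{s(p-1)}\|P_tf\|_p^p\frac{dt}t.
$$
Since $P_\tau f^r=(P_{\tau r}f)^r$, we have
\begin{equation}\label{sc}
\int_0^\infty\|P_\tau f^r\|_p^p\,d\gamma(r)=\tau^{-s(p-1)}\cE_p(f).
\end{equation}
For a bounded function $G$ and $0<t_1<t_2$, a change of variables shows that
\begin{equation}\label{tel}
\Big|\int_{1/T}^T\big(G(t_1r)-G(t_2r)\big)\frac{dr}r\Big|\le2\log(t_2/t_1)\sup|G|.
\end{equation}
Taking $G(t)=\|P_tf\|_1$, $t_1=\eps$ and $t_2=\eps+\tau$, we obtain
\begin{equation}\label{sd}
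\int_0^\infty\delta(P_\eps f^r)\,d\gamma(r)\le C_\eps\|f\|_1\qquad(\eps>0).
\end{equation}

\subsection{A nonlinear G\aa rding inequality}
For a scalar or matrix symbol $b$, let $H_b$ be the inverse Fourier transform of
$(1-e^{-2|\xi|^2})^kb(\xi)$. It is real and even. The multiplier vanishes to order $k$
at the origin, so a dyadic decomposition in $\xi$ shows that $H_b$ is a function with
\begin{equation}\label{H}
|H_b|\lesssim J+w.
\end{equation}
If $n>k$, then $H_b=\check b+O(1)$, where $\check b$ is homogeneous of degree $k-n$. If
$n=k$, then $H_b(x)=(2\pi)^{-n}\big(\int_{{\mathbb S}^{n-1}}b\big)\log(1/|x|)+O(1)$ for
$|x|\le1$.

\begin{prop}\label{sg}
Let $n\ge k$, and let $b$ be strictly copositive. There are $c,C>0$ such that
$H_b[f]\ge cJ[f]-Cw[f]$ for all $0\le f\in L^2$.
\end{prop}

\begin{proof}
For $n=k$ we have $H_b\ge cJ-Cw$ pointwise. Let $n>k$. By \eqref{cop} and approximation,
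$\check b[f]\gtrsim|x|^{k-n}[f]$ for compactly supported $0\le f\in L^2$. Fix an even
$0\le\zeta\in C_c^\infty$ with $\|\zeta\|_2=1$, and put $\psi:=\zeta*\zeta$. Applying
this inequality to $\zeta(\cdot-z)f$ and integrating in $z$, we get
$$
(\psi\check b)[f]\gtrsim(\psi|x|^{k-n})[f]\ge c'J[f]-Cw[f].
$$
Since $\psi(0)=1$, we have $H_b-\psi\check b=o(J)$ at the origin. Thus
$|H_b-\psi\check b|\le\eps J+C_\eps w$ for every $\eps>0$, and it remains to take $\eps$
small.
\end{proof}

We pass to vector fields by a version of the IMS localization formula, with the
partition of unity taken in the target space.

\begin{prop}\label{vg}
Let $Y$ be a Euclidean space, and let $\cK$ be a symbol with values in the linear maps
from $E$ to $Y$. If $n\ge k$, assume that for every unit $e\in E$ there is $\la\in Y$
such that $\langle\la,\cK(\xi)e\rangle$ is strictly copositive. Then there is a
positively $1$-homogeneous map $\Lambda:E\to Y$, smooth off the origin, such that for
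all $g\in L^2(\R^n;E)$,
\begin{equation}\label{gard}
J[\rho]\le\int\langle\Lambda(g),H_\cK*g\rangle+Cw[\rho]+C\cO(g).
\end{equation}
\end{prop}

\begin{proof}
If $n<k$, then $J\lesssim w$, and we take $\Lambda=0$. Let $n\ge k$, and write
$H=H_\cK$. By Proposition \ref{sg}, for every unit $e$ there is $\la_e$ with
$$
\langle\la_e,He\rangle[f]\ge2J[f]-C_ew[f]\qquad(0\le f\in L^2).
$$
By \eqref{H}, $|\langle\la_e,H(\om-e)\rangle|\le J+w$ for all $\om$ in a neighborhood
of $e$. Cover the unit sphere of $E$ by finitely many such neighborhoods, with
corresponding vectors $\la_i$. Choose smooth $\phi_i\ge0$ supported in them with
$\sum_i\phi_i^2=1$, and define
$$
\Lambda(z):=|z|\sum_i\phi_i(z/|z|)^2\la_i.
$$

Fix $i,x,y$, and abbreviate
$$
\phi=\phi_i(\om(x)),\quad\phi'=\phi_i(\om(y)),\quad
a=\langle\la_i,H(x-y)\om(x)\rangle,\quad a'=\langle\la_i,H(x-y)\om(y)\rangle.
$$
Since $H$ is even, the $i$th part of the integral in \eqref{gard} equals
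$\frac12\iint(\phi^2a'+\phi'^2a)\rho(x)\rho(y)$. Now
$$
\phi^2a'+\phi'^2a=\phi\phi'(a+a')+(\phi-\phi')(\phi a'-\phi'a).
$$
The last term is $O(|H(x-y)||\om(x)-\om(y)|^2)$, so it contributes $O(\cO(g))$. By the
choice of the neighborhoods, the first term contributes at least $J[f_i]-Cw[f_i]$,
where $f_i:=\phi_i(\om)\rho\le\rho$. Finally, the identity
$\sum_i\phi\phi'=1-\frac12\sum_i(\phi-\phi')^2$ gives
$\sum_iJ[f_i]\ge J[\rho]-C\cO(g)$.
\end{proof}

\subsection{The angular energy of non-negative functions}
In this subsection $m:=n-k>0$. For a non-zero $0\le f\in C_c^\infty$, let $\tau_f$ be
the image of $|\xi|^{-k}|\widehat f(\xi)|^2d\xi$ under $\xi\mapsto\xi/|\xi|$, normalized
to have mass one. Let $\cT$ be the weak closure of these measures, which is a compact set.
An \emph{algebraic cone} is the common zero set of a family of real homogeneous
polynomials.

We need two known results. The first is the existence of microlocal defect measures
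\cite{G91,T90}. If $f_j\rightharpoonup0$ in $H^{-s}_{\rm loc}(\Omega)$, then there is a
non-negative Radon measure $\sigma$ on $\Omega\times{\mathbb S}^{n-1}$ such that, along
a subsequence,
\begin{equation}\label{mdm}
\langle Tf_j,f_j\rangle\to\int t\,d\sigma.
\end{equation}
Here $T$ is any classical pseudodifferential operator of order $-k$ whose kernel has
compact support in $\Omega\times\Omega$, and $t$ is its principal symbol. The second is
the following.

\begin{theorem}[{\cite[Section 3]{ADHR19}}]\label{adhr}
Let $\nu\ge0$ be a Radon measure on an open set, and let $M$ be a bounded matrix field
with $\operatorname{div}(M\nu)=0$. If $\operatorname{rank}M\ge j$ at $\nu$-almost every
point, then $\nu$ is absolutely continuous with respect to the Hausdorff measure
${\mathcal H}^j$.
\end{theorem}

The next statement is related to the dimension estimates in \cite{ADHR19,S23}. Those
estimates assume that the cone meets some subspace of a prescribed dimension only at
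the origin.

\begin{prop}\label{thin}
If an algebraic cone $Z$ carries a measure from $\cT$, then $Z$ contains a
$k$-dimensional subspace.
\end{prop}

\begin{proof}
Suppose not. By Hilbert's basis theorem, we may assume that no smaller algebraic cone
carries a measure from $\cT$. Let $R_1,R_2,\dots$ be finitely many homogeneous
generators of the ideal $I$ of all polynomials vanishing on $Z$. By a \emph{solution}
we mean a non-negative measure annihilated by every $R_i(D)$.

\emph{Step 1.} For $N\in{\mathbb N}$, let $C_N\le N^m$ be the least constant such that
\begin{equation}\label{CN}
\iint_{B\times B}\max(|y-z|,r/N)^{-m}d\nu(y)d\nu(z)\le C_Nr^{-m}\nu(2B)^2
\end{equation}
for every ball $B$ of radius $r$ and every solution $\nu$ in $2B$. We claim that the
non-decreasing sequence $C_N$ is bounded.

Assume that $C_N\to\infty$. Choose solutions $\nu_N$ in $B_2$, of mass one, for which
the left side of \eqref{CN} with $B=B_1$ is at least $C_N/2$. We may suppose that
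$\nu_N\rightharpoonup\nu$. Put $f_N:=C_N^{-1/2}\nu_N*\varphi_{1/N}$, where
$\varphi_{1/N}\ge0$ is a standard mollifier supported in $B_{1/N}$. Note that
$$
|\cdot|^{-m}*\varphi_{1/N}*\varphi_{1/N}\simeq\max(|\cdot|,1/N)^{-m}.
$$
Hence, if $B(x,4r)\subset B_2$ and $N\ge1/r$, then \eqref{CN} for $B(x,2r)$ gives
\begin{equation}\label{loc}
\iint_{B(x,r)\times B(x,r)}\frac{f_N(y)f_N(z)}{|y-z|^m}\,dydz\lesssim r^{-m}\nu_N(B(x,4r))^2.
\end{equation}
The same double integral over $B_{3/2}\times B_{3/2}$ is bounded below.

Thus $f_N$ is bounded in $H^{-s}_{\rm loc}(B_2)$, while $\|f_N\|_1\to0$. Let $\sigma$ be
a defect measure, and disintegrate it as $d\sigma=d\sigma_x(\xi)\,d\bar\sigma(x)$, where
the $\sigma_x$ are probability measures. Bounded frequencies make no contribution in
the limit. Therefore $\bar\sigma\ne0$, and by \eqref{loc},
\begin{equation}\label{ball}
\bar\sigma(B(x,r/2))\lesssim r^{-m}\nu\big(\overline{B(x,4r)}\big)^2.
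\end{equation}
Also, if $0\le\chi\in C_c^\infty(B_2)$ and $\int\chi^2d\bar\sigma>0$, then
$\tau_{\chi f_N}$ converges to the average of $\sigma_y$ with respect to
$\chi^2d\bar\sigma$. Let $\chi$ be radially decreasing and shrink to $x$. The
differentiation theorem shows that $\sigma_x\in\cT$ for $\bar\sigma$-almost every $x$.

Let $T$ have a kernel with compact support in $B_2\times B_2$. For large $N$,
$$
\langle TR_i(D)f_N,f_N\rangle=\langle R_i(D)Tf_N,f_N\rangle=0.
$$
First let $T$ have order $-k-\deg R_i$. Then \eqref{mdm} shows that almost every
$\sigma_x$ is carried by $Z$. Next let $T$ have order $1-k-\deg R_i$, with principal
symbol $\chi(x)\partial_jR_i(\xi)$ for $|\xi|=1$. Applying \eqref{mdm} to the commutator
$[R_i(D),T]$, we get $\int\partial_jR_i\,\langle\nabla R_i,\nabla\chi\rangle\,d\sigma=0$.
Summation over $i$ gives
$$
\operatorname{div}(M\bar\sigma)=0,\qquad
M(x):=\sum_i\int\nabla R_i\otimes\nabla R_i\,d\sigma_x.
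$$

Take $x$ such that $\sigma_x\in\cT$ is carried by $Z$, and let $M(x)\zeta=0$. The
polynomials $\partial_\zeta R_i$ vanish on the support of $\sigma_x$. By minimality,
they vanish on $Z$. Hence $\partial_\zeta I\subset I$. It follows that
$\partial_\zeta^jR_i(0)=0$ for all $i,j$, so that $\zeta\in Z$. We have shown that
$\ker M(x)\subset Z$, whence $\operatorname{rank}M(x)\ge m+1$.

By Theorem \ref{adhr} and the usual density theorem,
$\bar\sigma(B(x,r))=o(r^{m+1/2})$ as $r\to0$ for $\bar\sigma$-almost every $x$. For a
small $r_0>0$, let $X$ be the set of $x\in B_{2-4r_0}$ such that
$\bar\sigma(B(x,r))\le r^{m+1/2}$ for all $r<r_0$. Taking the geometric mean with
\eqref{ball}, we get
$$
\bar\sigma(B(x,r/2))\lesssim r^{1/4}\nu\big(\overline{B(x,4r)}\big)\qquad(x\in X,\ r<r_0).
$$
Summation over a maximal $r/2$-separated subset of $X$ gives
$\bar\sigma(X)\lesssim r^{1/4}$. Letting $r\to0$ and then $r_0\to0$, we obtain
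$\bar\sigma=0$. This contradiction proves the claim.

\emph{Step 2.} Fix $0\le\zeta\le1$ in $C_c(B_1)$ with $\zeta=1$ on $B_{1/2}$, and put
$C_*:=1+\sup_NC_N$. For every $N$ there is $C_N'$ such that, for all smooth $F\ge0$,
$$
\iint\frac{(\zeta F)(y)(\zeta F)(z)}{\max(|y-z|,1/N)^m}\,dydz
\le C_*\Big(\int_{B_2}F\Big)^2+C_N'\sum_i\int_{B_2}|R_i(D)F|^2.
$$
Otherwise a weak limit of counterexamples with $\int_{B_2}F=1$ would be a solution
violating \eqref{CN}. Put $\eps:=N^{-2}$, and note that
$$
\int_\eps^1\tau^sh_{2\tau}(x)\frac{d\tau}\tau
\lesssim\max(|x|,1/N)^{-m}{\bf 1}_{B_{1/2}}(x)+h_2(x).
$$
Integrating the previous inequality over all translates of $F$, we therefore get
$$
\int_\eps^1\tau^s\|P_\tau F\|_2^2\frac{d\tau}\tau
\le C\|P_1F\|_2^2+C_\eps\sum_i\|R_i(D)F\|_2^2,
$$
where $C$ does not depend on $\eps$. Take $F=P_\eps f^r$ with $0\le f\in C_c^\infty$,
integrate against $d\gamma(r)$, and divide by
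$\cE_2(f)=c\int|\xi|^{-k}|\widehat f|^2$. By \eqref{sc} and Plancherel's theorem,
$$
\log(1/\eps)\le C+C_\eps\sum_i\int R_i^2\,d\tau_f.
$$
This inequality extends to every measure in $\cT$. For a measure carried by $Z$ it
reads $\log(1/\eps)\le C$, which is false for small $\eps$.
\end{proof}

\subsection{Test functions}
We begin with two simple tests.

\begin{prop}\label{flat}
If \eqref{gn} holds, then $A(D)$ is elliptic. If, in addition, $\Sigma_e$ contains a
$k$-dimensional subspace $W$, then $a_W(e)\ne0$, $k$ is even, and $\ell\le k/2$.
\end{prop}

\begin{proof}
Fix $\chi\in C_c^\infty$ with $\chi=1$ on $B_1$. Suppose that $A(\xi)v=0$ with
$\xi,v\ne0$. For $u=\chi(x)\cos(N\xi\cdot x)v$, the left side of \eqref{gn} has order
$N^k$, while the right side is $O(N^{k-1})$. This proves ellipticity.

Let $\Phi$ be the inverse Fourier transform on $W$ of the finite part of
$i^{-k}A^\dagger(\xi)e$. Then $A(D)\Phi=e\delta_0$ on $W$. By \cite[Section 7.1]{H90},
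$$
\Phi(x)=\Phi_0(x)+c\,a_W(e)\log|x|,
$$
where $\Phi_0$ is smooth off the origin and homogeneous of degree zero. The derivatives
of $\Phi$ of order less than $k$ are locally integrable. In particular, $D^\ell\Phi$ is
a non-zero function, homogeneous of degree $-\ell$.

Regard $\Phi$ as a function on $\R^n$, constant along $W^\perp$. Put
$u_\eps:=\chi\cdot(\Phi*\varphi_\eps)$, where $\varphi_\eps$ is a mollifier. Since
$\ell p=\dim W$, for small $\eps$ we have
$$
\|A(D)u_\eps\|_1\lesssim1,\qquad\|u_\eps\|_\infty\lesssim1+|a_W(e)|\log\frac1\eps,\qquad
\int|D^\ell u_\eps|^p\gtrsim\log\frac1\eps.
$$
Thus \eqref{gn} forces $a_W(e)\ne0$ and $p\ge2$. For odd $k$ the function $A^\dagger$
is odd, and so $a_W(e)=0$.
\end{proof}

The finer tests are obtained by iteration. Fix a unit vector $e\in E$, and write
$\langle F\rangle$ for the mean of a periodic function $F$. A \emph{block} is a sequence
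of pairs $(v_j,f_j)$ of smooth functions, periodic with respect to cubic lattices whose
meshes tend to zero, such that
$$
|v_j|\le1,\qquad f_j\ge0,\qquad A(D)v_j=(f_j-1)e,\qquad
\langle|D^iv_j|\rangle\to0\quad(0\le i<k).
$$
In particular, $\langle f_j\rangle=1$. We also require a number $\eta>0$ and a
probability measure $\pi$ on $V$, regarded as part of the block, such that
$$
\liminf_j\langle|D^\ell v_j|^p\rangle\ge\eta,\qquad
\langle\psi(v_j)f_j\rangle\to\int\psi\,d\pi\quad\text{for all }\psi\in C(V).
$$

\begin{prop}\label{iter}
Assume \eqref{gn}, and let $\Psi(y):=|y|^N$ with $N\ge1$. There are $\kappa>0$ and
$y\in V$ such that every block satisfies
\begin{equation}\label{bell}
\int\Psi(y+z)\,d\pi(z)\ge\Psi(y)+\kappa\eta.
\end{equation}
\end{prop}

\begin{proof}
Let $C_0$ be the constant in \eqref{gn}, and put $\kappa:=(9\cdot2^pC_0)^{-1}$. Suppose
that no $y$ has the stated property. By compactness, there is a finite family of blocks
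such that every point of the closed unit ball of $V$ has a neighborhood throughout
which one of them violates \eqref{bell}. Let $\eta_0>0$ be the least $\eta$ in this
family.

Set $\cI(u):=\int|D^\ell u|^p$. Let ${\mathcal C}$ be the class of pairs
$u\in C_c^\infty(\R^n;V)$, $0\le\rho\in C_c(\R^n)$ such that
$$
\|u\|_\infty\le2,\quad2<\int\rho<3,\quad\|A(D)u-\rho e\|_1<3,\quad
\int\Psi(u)\rho\le3\kappa\cI(u).
$$
This class contains a pair with $u=0$. By \eqref{gn}, $3\kappa\cI(u)\le1$ on
${\mathcal C}$. We reach a contradiction by showing that $\cI$ can always be increased
by $\frac25\eta_0$ within ${\mathcal C}$.

Let $(u,\rho)\in{\mathcal C}$. Since $\int\Psi(u)\rho\le1$, we have
$\int_{\{|u|<1\}}\rho>1$. Choose finitely many disjoint closed cubes
$Q\subset\{|u|<1,\ \rho>0\}$ such that $\sum_Q\rho_Q|Q|\ge1$, where
$\rho_Q:=\min_Q\rho$. Take them so small that, for each $Q$, one block
$(v_j^Q,f_j^Q,\eta_Q,\pi_Q)$ of our family violates \eqref{bell} for all $y\in u(Q)$.
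Let $0\le\chi_Q\le1$ be smooth, supported in $Q$, and equal to $1$ on a cube of volume
$|Q|/2$. Define
\begin{align*}
u_j(x)&:=u(x)+\sum_Q\chi_Q(x)v_j^Q(\rho_Q^{1/k}x),\\
\rho_j(x)&:=\rho(x)+\sum_Q\rho_Q\chi_Q(x)\big(f_j^Q(\rho_Q^{1/k}x)-1\big).
\end{align*}
Then $\|u_j\|_\infty\le2$, $\rho_j\ge0$ and $\int\rho_j\to\int\rho$. The terms of
$A(D)u_j$ in which a derivative falls on $\chi_Q$ tend to zero in $L^1$. Hence
$A(D)u_j-\rho_je\to A(D)u-\rho e$ in $L^1$.

Put $\Theta:=\sum_Q\rho_Q|Q|\eta_Q\ge\eta_0$. For $a$ in a bounded set and all $b$,
$$
|a+b|^p\ge|a|^p+(1-\eps)|b|^p-C_\eps|b|.
$$
Since $D^\ell(u_j-u)\to0$ in $L^1$, it follows that
$$
\liminf_j\cI(u_j)\ge\cI(u)+\liminf_j\cI(u_j-u)\ge\cI(u)+\tfrac12\Theta.
$$
In the last step we integrated only over the cubes where $\chi_Q=1$, and used
$\ell p=k$. Next, $u_j\to u$ boundedly in measure, and the periods tend to zero. Hence
$$
\lim_j\int\Psi(u_j)\rho_j-\int\Psi(u)\rho
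=\sum_Q\rho_Q\iint\chi_Q\big(\Psi(u+\chi_Qz)-\Psi(u)\big)\,d\pi_Q(z)dx.
$$
By convexity, $\Psi(u+\chi_Qz)-\Psi(u)\le\chi_Q(\Psi(u+z)-\Psi(u))$. So the right side
is at most $\kappa\Theta$. For large $j$, then, $\cI$ has grown by at least
$\frac25\Theta$, and $\int\Psi(u)\rho$ by at most $\frac65\kappa\Theta$. Thus
$(u_j,\rho_j)\in{\mathcal C}$, as required.
\end{proof}

\begin{prop}\label{nec}
Let $k$ be even, assume \eqref{gn}, and let $e\ne0$.
\begin{enumerate}[\rm(a)]
\item If $\ell=k/2$, there is $\la\in V$ such that $\langle\la,A^\dagger(\xi)e\rangle$
is strictly copositive on every subspace $W\subset\Sigma_e$ with $\dim W\ge k$.
\item If $\ell<k/2$, there is $\la\ne0$ such that this symbol satisfies \eqref{cop} with
$c=0$ on every subspace $W\subset\Sigma_e$ with $\dim W>k$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $|e|=1$ and that a subspace $W$ as in the statement exists. Identify
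$W$ with $\R^d\times\{0\}$, and take $0\le f\in C_c^\infty(W)$ with $\int f=1$. Define
$$
F_\eps(x):=\sum_{\xi\in\Z^d}\widehat f(\eps\xi)\exp(i\xi\cdot x),\qquad
U_\eps(x):=(-1)^s\sum_{\xi\in\Z^d\setminus\{0\}}\widehat f(\eps\xi)\exp(i\xi\cdot x)A^\dagger(\xi)e.
$$
By Poisson summation, $F_\eps\ge0$. Since $W\subset\Sigma_e$, we have
$A(D)U_\eps=(F_\eps-1)e$. For $i<k$, the function $D^iU_\eps$ is obtained from $F_\eps$
by a smooth homogeneous multiplier of negative degree. Such a multiplier has an
integrable periodic kernel, so $\langle|D^iU_\eps|\rangle\lesssim1$.

Put $S_\eps:=\sum_{\xi\ne0}|\xi|^{-k}|\widehat f(\eps\xi)|^2$. As $\eps\to0$, this has
order $\eps^{k-d}$ if $d>k$, and $\log(1/\eps)$ if $d=k$. Comparing sums with integrals,
we find that
$$
\|U_\eps\|_\infty\le C_fS_\eps,\qquad S_\eps^{-1}\langle U_\eps F_\eps\rangle\to(-1)^sa,
$$
where $a=a_W(e)$ if $d=k$, and
$$
a=\int_WA^\dagger(\xi)e\,|\widehat f|^2d\xi\Big/\int_W|\xi|^{-k}|\widehat f|^2d\xi
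\qquad\text{if }d>k.
$$
For $0<\theta\le1/C_f$, set $r_\eps:=(\theta/S_\eps)^{1/k}$, and consider the pairs
$$
v_\eps(x):=r_\eps^kU_\eps(x/r_\eps),\qquad f_\eps(x):=F_\eps(x/r_\eps).
$$
We have $\langle|D^\ell v_\eps|^p\rangle=(\theta/S_\eps)^{p-1}\langle|D^\ell U_\eps|^p\rangle$.
As soon as this is bounded below, the pairs form a block along some sequence
$\eps\to0$. The measure $\pi$ of this block is supported in $\{|z|\le C_f\theta\}$ and
has barycenter $(-1)^s\theta a$.

(a) Since $|A^\dagger(\xi)e|\gtrsim|\xi|^{-k}$ on $\Sigma_e$, Parseval's identity gives
$\langle|D^sU_\eps|^2\rangle\ge cS_\eps$, with $c$ depending only on $A$. So we may take
$\eta=c\theta$. Let $y$ be given by Proposition \ref{iter} with $N=2$, and put
$\la:=(-1)^sy$. Then
$$
2\theta\langle\la,a\rangle+C_f^2\theta^2\ge\kappa c\theta.
$$
Letting $\theta\to0$, we get $\langle\la,a\rangle\ge\kappa c/2$ for all $W$ and $f$.

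(b) Here $d>k$. The Riemann sums $\eps^{d-k}U_\eps(\eps x)$ converge locally uniformly,
with all derivatives, to a non-zero function on $W$ that vanishes at infinity. Hence
$$
\langle|D^\ell U_\eps|^p\rangle\ge c_f\eps^{d+(k-d-\ell)p}\ge c_f'S_\eps^{p-1},
$$
and we may take $\eta=c_f'\theta^{p-1}$. Apply Proposition \ref{iter} with $N=k$. If
$y=0$, then \eqref{bell} gives $(C_f\theta)^k\ge\kappa c_f'\theta^{p-1}$. This fails for
small $\theta$, because $p\le k$. Thus $\la:=(-1)^sy\ne0$, and the term of first order
in $\theta$ in \eqref{bell} yields $\langle\la,a\rangle\ge0$.
\end{proof}

\section{Proof of Theorems \ref{even} and \ref{odd}}

The two sufficiency arguments share the following setting. Let $A(D)$ be elliptic and
$1<p\le2$. Take $u\in C_c^\infty(\R^n;V)$ with $\|u\|_\infty=1$, and put $\mu:=A(D)u$.
Since $\|P_t\mu\|_p\lesssim\min(\|\mu\|_p,t^{-s}\|u\|_p)$, the quantity $\cE_p(\mu)$ is
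finite.

Let $\Delta_j$ be the Littlewood--Paley projections. By ellipticity,
$$
\|\Delta_jD^\ell u\|_p\lesssim2^{j(\ell-k)}\|P_t\mu\|_p\qquad(4^{-j}\le t\le4^{1-j}).
$$
As $(k-\ell)p=2s(p-1)$ and $p\le2$, the Littlewood--Paley inequality gives
$\|D^\ell u\|_p^p\lesssim\cE_p(\mu)$. Hence \eqref{gn} will follow from
\begin{equation}\label{goal}
\cE_p(\mu)\lesssim\|\mu\|_1.
\end{equation}

Let $\eps\in(0,1)$ be a parameter to be chosen. For $r>0$, set
$$
v:=P_\eps\big(u(\sqrt r\,\cdot)\big),\qquad g:=A(D)v=P_\eps\mu^r,\qquad\rho:=|g|.
$$
Then $\|v\|_\infty\le1$ and $\|g\|_\infty\le C_\eps$. Below, constants depend on $\eps$
only where this is indicated.

\begin{proof}[Proof of Theorem \ref{even}]
(a) It suffices to treat $\ell=s$, so that $p=2$. Consider the symbol
$$
\cK(\xi):=\big((-1)^sA^\dagger(\xi),\ |\xi|^{-k}(I-\Pi(\xi))\big):E\to V\oplus E.
$$
The symbol \eqref{sym} equals $\langle((-1)^s\la,Ce),\cK(\xi)e\rangle$, so
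Proposition \ref{vg} applies. Let $\Lambda_1$ be the $V$-component of the resulting
map. Since $\widehat g=(-1)^sA(\xi)\widehat v$, we have
$$
H_\cK*g=\big((I-P_2)^kv,\,0\big),\qquad(I-P_2)^k=\sum_{j=1}^kc_j(I-P_{2j}),
$$
where $c_j=(-1)^{j+1}\binom kj$.

Define
$$
G(t):=\int\langle\Lambda_1(P_t\mu),P_tu\rangle,
$$
so that $|G(t)|\lesssim\|\mu\|_1$. By Proposition \ref{def}(c) and the bound
$\|P_jv\|_\infty\le1$,
\begin{align*}
\int\langle\Lambda_1(g),v-P_{2j}v\rangle
&=\int\langle\Lambda_1(g),v\rangle-\int\langle P_j\Lambda_1(g),P_jv\rangle\\
&=r^{s-n/2}\big(G(\eps r)-G((\eps+j)r)\big)+O(\delta(g)).
\end{align*}
Further, by \eqref{Jw} and parts (a) and (b) of Proposition \ref{def},
$$
w[\rho]+\cO(g)\le2\|P_1g\|_2^2+C_\eps\delta(g).
$$
Insert these estimates in \eqref{gard}, and use $P_\tau\rho\ge|P_\tau g|$. This gives
\begin{align*}
\int_\eps^1\tau^s\|P_\tau g\|_2^2\frac{d\tau}\tau
&\le r^{s-n/2}\sum_{j=1}^kc_j\big(G(\eps r)-G((\eps+j)r)\big)\\
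&\quad+C\|P_1g\|_2^2+C_\eps\delta(g).
\end{align*}
Integrate against $d\gamma(r)$ over $(1/T,T)$, and let $T\to\infty$. By \eqref{sc},
\eqref{tel} and \eqref{sd},
$$
2^{-s}\log(1/\eps)\,\cE_2(\mu)\le C\cE_2(\mu)+C_\eps\|\mu\|_1.
$$
For a sufficiently small $\eps$ this proves \eqref{goal}.

(b), (c). Assume \eqref{gn} with $\ell=k/2$. If $\dim V=\dim E$, then $\Sigma_e=\R^n$,
and Proposition \ref{nec}(a) with $W=\R^n$ is condition (C). For any operator, the same
proposition with $\dim W=k$ gives \eqref{hull}. When $n=k$, condition \eqref{hull}
follows from \eqref{gn} with an arbitrary $\ell$, by Proposition \ref{flat}.

In view of (a), it remains to show that \eqref{hull} implies (C) for $n\le k+1$. Fix
$e\ne0$. The $k$-dimensional subspaces contained in $\Sigma_e$ form a compact set.
Hence there is $\la$ with $\langle\la,a_W(e)\rangle>0$ for all of them. On the unit
sphere of any other $k$-dimensional subspace, $|e-\Pi(\xi)e|^2$ has positive mean. By
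compactness of the Grassmannian, for large $C$ the symbol $b$ in \eqref{sym} has
positive mean on the unit sphere of every $k$-dimensional subspace.

For $n=k$ this is strict copositivity. For $n=k+1$, the even function $b$ is homogeneous
of degree $1-n$, and so (see \cite[Chapter 3]{K05})
$$
\check b(x)=\frac{c_n}{|x|}\int_{{\mathbb S}^{n-1}\cap x^\perp}b,\qquad c_n>0.
$$
Thus $\check b(x)\gtrsim|x|^{k-n}$ pointwise, which implies \eqref{cop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Necessity is contained in Proposition \ref{flat}. For sufficiency we may take
$\ell=k-1$, so that $1<p\le2$.

Let $\cK(\xi):=|\xi|^{-k}(I-\Pi(\xi))$. For $e\ne0$, the symbol
$\langle e,\cK(\xi)e\rangle$ is non-negative and vanishes exactly on $\Sigma_e$. This
set is an algebraic cone, being the zero set of the homogeneous polynomial map
$\det(A^*A)(e-\Pi e)$. If $n=k$, the symbol is strictly copositive because
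$\Sigma_e\ne\R^n$. If $n>k$, Proposition \ref{thin} shows that its integral against
every measure in the compact set $\cT$ is positive. So it is strictly copositive in
this case too. Thus Proposition \ref{vg} applies in all dimensions. Write $H=H_\cK$,
and note that $H*g=0$.

We localize \eqref{gard}. For $z\in\R^n$, put $\chi(x)=\chi_z(x):=(1+|x-z|)^{-n-1}$. Then
$$
\int\langle\Lambda(\chi g),H*(\chi g)\rangle
=\iint\chi(x)\big(\chi(y)-\chi(x)\big)\langle\Lambda(g(x)),H(x-y)g(y)\rangle\,dxdy.
$$
We have $|\chi(y)-\chi(x)|\le\chi(y)\big((1+|x-y|)^{n+1}-1\big)$. By \eqref{H}, the
function $|H(x)|((1+|x|)^{n+1}-1)$ is $o(J)$ at the origin and is bounded away from it.
Therefore the last integral is at most $\frac12J[\chi\rho]+C(\int\chi\rho)^2$. With $q$
as in Proposition \ref{def}(a), set
$$
m_1(z):=\int\chi_z\rho,\qquad m_2(z):=\|\chi_z\rho\|_\infty,\qquad m_3(z):=\int\chi_zq.
$$
Applying \eqref{gard} to $\chi g$, we obtain
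$$
J[\chi_z\rho]\lesssim m_1^2+m_2m_3.
$$

Put $L:=\log(1/\eps)$. Use $\|F\|_p^p\le\|F\|_1^{2-p}\|F\|_2^{2(p-1)}$ and H\"older's
inequality in $\tau$. For every $\theta>0$, this gives
\begin{equation}\label{lp}
\begin{aligned}
\int_\eps^1\tau^{s(p-1)}\|P_\tau(\chi_z\rho)\|_p^p\frac{d\tau}\tau
&\le(Lm_1)^{2-p}J[\chi_z\rho]^{p-1}\lesssim L^{2-p}(m_1^2+m_2m_3)^{p/2}\\
&\le L^{2-p}\big(m_1^p+\theta m_2^p+C_\theta m_2^{p-1}m_3\big).
\end{aligned}
\end{equation}

We now integrate in $z$. If $|x-z|\le1$ and $\tau\le1$, then
$h_\tau(x-y)\chi_z(y)\gtrsim h_{\tau/2}(x-y)$. Hence
$$
\int\|P_\tau(\chi_z\rho)\|_p^p\,dz\gtrsim\|P_{\tau/2}g\|_p^p.
$$
Since $\chi_0\lesssim\chi_0*h_1$, Young's inequality and Proposition \ref{def}(b) give
$$
\int m_1^p\lesssim\|P_1\rho\|_p^p\le\|P_1g\|_p^p+C_\eps\delta(g).
$$
Next, $\chi_z(x)h_{\eps/2}(x-y)\le C_\eps\chi_z(y)$, and so
$m_2\le C_\eps\,\chi_0*|P_{\eps/2}\mu^r|$. Also $m_2\le\|g\|_\infty\le C_\eps$. Therefore
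$$
\int m_2^p\le C_\eps\|P_{\eps/2}\mu^r\|_p^p,\qquad\int m_2^{p-1}m_3\le C_\eps\delta(g).
$$

Finally, integrate \eqref{lp} against $dz\,d\gamma(r)$. By these bounds, \eqref{sc} and
\eqref{sd},
$$
L\,\cE_p(\mu)\lesssim L^{2-p}(1+C_\eps\theta)\,\cE_p(\mu)+C_{\eps,\theta}\|\mu\|_1.
$$
Since $p>1$, we can first choose $\eps$ and then $\theta$ so small that the first term
on the right is absorbed by the left side. This proves \eqref{goal}, and with it the
theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHR19}
A. Arroyo-Rabasa, G. De Philippis, J. Hirsch and F. Rindler, \emph{Dimensional estimates
and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal.
\textbf{29} (2019), 639--658.

\bibitem{ASW21}
R. Ayoush, D. Stolyarov and M. Wojciechowski, \emph{Sobolev martingales}, Rev. Mat.
Iberoam. \textbf{37} (2021), 1225--1246.

\bibitem{BB07}
J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type
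systems}, J. Eur. Math. Soc. \textbf{9} (2007), 277--315.

\bibitem{C26}
H. Castro, \emph{Simple proofs of a Gagliardo--Nirenberg inequality and their
extensions}, preprint, arXiv:2610.40849.

\bibitem{CM82}
D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, in: Nonlinear
partial differential equations and their applications, Coll\`ege de France Seminar,
Vol. II, Pitman, 1982, 98--138.

\bibitem{G91}
P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations
\textbf{16} (1991), 1761--1794.

\bibitem{GRV21}
F. Gmeineder, B. Rai\c{t}\u{a} and J. Van Schaftingen, \emph{On limiting trace
inequalities for vectorial differential operators}, Indiana Univ. Math. J. \textbf{70}
(2021), 2133--2176.

\bibitem{H90}
L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed.,
Springer, 1990.

\bibitem{K05}
A. Koldobsky, \emph{Fourier analysis in convex geometry}, Amer. Math. Soc., 2005.

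\bibitem{N59}
L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup.
Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{O62}
D. Ornstein, \emph{A non-inequality for differential operators in the $L_1$ norm}, Arch.
Rational Mech. Anal. \textbf{11} (1962), 40--49.

\bibitem{R19}
B. Rai\c{t}\u{a}, \emph{Critical $L^p$-differentiability of $BV^{\mathbb A}$-maps and
canceling operators}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7297--7326.

\bibitem{S22}
D. Stolyarov, \emph{Hardy--Littlewood--Sobolev inequality for $p=1$}, Sb. Math.
\textbf{213} (2022), 844--889.

\bibitem{S23}
D. Stolyarov, \emph{Dimension estimates for vectorial measures with restricted spectrum},
J. Funct. Anal. \textbf{284} (2023), 109735.

\bibitem{T90}
L. Tartar, \emph{$H$-measures, a new approach for studying homogenisation, oscillations
and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh
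Sect. A \textbf{115} (1990), 193--230.

\bibitem{VS13}
J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling
linear differential operators}, J. Eur. Math. Soc. \textbf{15} (2013), 877--921.

\bibitem{VS14}
J. Van Schaftingen, \emph{Limiting Bourgain--Brezis estimates for systems of linear
differential equations: theme and variations}, J. Fixed Point Theory Appl. \textbf{15}
(2014), 273--297.

\end{thebibliography}

\end{document}
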